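\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\bL}{\bar\Lambda}

\begin{document}
\begin{center}
{\Large\bf FACTORIZATION OF DARBOUX TRANSFORMATIONS\\[1ex] FOR A GENERALIZED DIRAC EQUATION\\[1ex] IN TWO DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine locally the Darboux transformations of all orders for the equation $(\p_y+F\p_x+U)\psi=0$ with analytic matrix coefficients. For every $F$, each transformation is a quotient of two chains of first-order steps. For diagonalizable $F$ with arbitrary multiplicities we give explicit generators, and a necessary and sufficient condition for all transformations of a given equation to be products of first-order steps. The condition holds for every potential if and only if no eigenvalue of $F$ has multiplicity exactly two. The four-component Dirac equation has two such eigenvalues. For a free particle, factorization holds precisely when $E^2\ne m^2+p_z^2$, and at the band edge there are irreducible transformations of every order.
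\end{abstract}

\section{Introduction}
A Darboux transformation carries solutions of one linear differential equation to solutions of another by means of a differential operator \cite{D,MS}. For the one-dimensional Dirac equation the method is developed in \cite{NPS}. Pozdeeva and Schulze-Halberg \cite{PS} extended it to a generalized Dirac equation in two variables, obtaining a first-order transformation with invertible leading coefficient. Later work on two-component equations with scalar or diagonal potentials has added constructions of first order \cite{INP,SH1} and of higher order \cite{SH2}. It remains to ask what all the transformations are, and whether first-order ones generate them. For the scalar operator $\p_x\p_y+a\p_x+b\p_y+c$ this question goes back to Darboux. Shemyakova \cite{Sh} proved that every transformation is composed of Wronskian and Laplace steps, provided the Laplace chain is long enough. Discrete analogues are given in \cite{Sm}, and first-order transformations of general scalar operators are classified in \cite{HS}. For systems with simple characteristics, Tsarev \cite{T} constructed Laplace transformations. For matrix Schr\"odinger operators on the line, Sokolov \cite{So} found irreducible intertwiners of every order. The equation studied in \cite{PS} has double characteristics in the physical case, and we know of no factorization theorem that covers multiple characteristics.

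Here we allow any matrix size, any order and any rank of the leading coefficient. We first write every transformation as a quotient of two chains of L\'evy steps, with no assumption on the characteristics (section 2). For a diagonalizable leading matrix we introduce two kinds of Laplace steps and a family of shears (section 3). We prove that these and the L\'evy steps generate all transformations, and we determine exactly when the shears are needed (section 4). The results are applied to the free Dirac equation, and an example shows that diagonalizability cannot be dropped (section 5).

Several of our tools are borrowed. We use the dressing operators and complementary subspaces of multicomponent KP theory \cite{KL}, in which L\'evy and Laplace transformations are known to be vertex operators and Schlesinger transformations \cite{DM}. The module viewpoint appears in \cite{BK}. Lowering paths of lattices is a standard device in the theory of groups acting on trees, and our obstruction is modelled on Nagao's theorem for $GL_2$ over a polynomial ring \cite{N,Se}. The statements we need are proved below.

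\section{Construction of the Darboux transformations}

\paragraph{The Dirac equation.} As in \cite{PS}, we divide the equation $(M\p_x+N\p_y+W)\psi=0$ by $N$ and obtain
\begin{equation}\label{D}
D\psi=0,\qquad D=\p_y+F\p+U,\qquad \p=\p_x .
\end{equation}
Here $F$ and $U$ are $n\times n$ matrices, and we call $F$ the \emph{leading matrix}. The size $n$ is arbitrary but fixed. Coefficients are analytic, and we let $x,y$ be complex. Let $K$ be the field of germs of meromorphic functions at a point $o=(x_0,y_0)$. We write
\[
R=K[\p],\qquad \E=K((\p^{-1})),\qquad \Oo=K[[\p^{-1}]]
\]
for the differential operators, the skew field of formal pseudodifferential operators, and its subring of operators of order at most zero. Elements of $R^n$ and $\E^n$ are rows, and $e_1,\dots,e_n$ denotes the current basis, at first the unit rows.

\paragraph{The Darboux transformation.} Let $D_j=\p_y+F_j\p+U_j$, $j=0,1$. An \emph{intertwiner} is an $n\times n$ matrix $L$ over $R$ with
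\begin{equation}\label{int}
D_1L=LD_0 .
\end{equation}
This includes the relation $D_1L=\tilde LD_0$ with operators in both variables. Indeed, reduction modulo $D_0$ removes $\p_y$ from $L$, after which $(\tilde L-L)D_0$ is free of $\p_y$ and so $\tilde L=L$.

We call $L$ a \emph{Darboux transformation} if it is invertible over $\E$, or equivalently if
\[
d=\dim_K R^n/R^nL<\infty .
\]
The transformed operator is then $D_1=LD_0L^{-1}$. Transformations of order zero are \emph{gauge transformations}. We always take $o$ to be generic in the following sense.
\begin{itemize}
\item[(G1)] $F_0$ and $U_0$ are holomorphic at $o$. The distinct eigenvalues $\lambda_1,\dots,\lambda_r$ of $F_0$ are holomorphic and have distinct values there.
\item[(G2)] The solutions $u\in K^n$ of $D_0u=Lu=0$, acting by $q\mapsto qu$, span the dual space of $R^n/R^nL$.
\end{itemize}
Both conditions hold on a dense open set. For (G2) this is the Frobenius theorem, since by (\ref{int}) the quotient carries a flat meromorphic connection of rank $d$.

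\paragraph{Lattices.} Put $\V=\E^n$ and $\M_0=R^n$, and define on $\V$
\[
\nabla q=q_y-q\,(F_0\p+U_0),\qquad \theta=-\p^{-1}\nabla .
\]
Both maps commute with $\p$, and $\nabla(\gamma q)=\gamma_yq+\gamma\nabla q$ for $\gamma\in\E$. If $q\in\M_0$ and $D_0\psi=0$, then $(q\psi)_y=(\nabla q)\psi$. With $\nabla$ applied row by row, (\ref{int}) reads
\begin{equation}\label{int2}
\nabla L=-(F_1\p+U_1)L .
\end{equation}

A \emph{lattice} is the $\Oo$-span of an $\E$-basis of $\V$. Since $\Oo$ is a noncommutative discrete valuation ring, every $\Oo$-module between two lattices is a lattice. Also, any lift of a basis of $\bL=\La/\p^{-1}\La$ is a basis of $\La$. We call $\La$ \emph{stable} if $\theta\La\subset\La$. In that case $\theta$ acts $K$-linearly on each quotient $\p^k\La/\p^{k-1}\La$.

A \emph{pair} $(\M,\La)$ consists of a $\nabla$-invariant $R$-submodule $\M\subset\M_0$ and a stable lattice $\La$ with $\V=\M\oplus\La$. By (\ref{int2}), each Darboux transformation defines a pair
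\[
\M_L=R^nL,\qquad \La_L=\p^{-1}\Oo^nL ,
\]
and $\theta$ acts on $\p\La_L/\La_L$ by the matrix $F_1$. The identity gives the pair $(\M_0,\La_0)$, where $\La_0=\p^{-1}\Oo^n$.

\begin{lemma}\label{dict}
Every pair comes from a Darboux transformation, unique up to a gauge factor on the left. Its rows form a $K$-basis of $\M\cap\p\La$. If $\M_{L'}\subset\M_L$, then $L'L^{-1}$ is a Darboux transformation, and it has order at most $k$ if and only if $\La_{L'}\subset\p^k\La_L$.
\end{lemma}
\begin{proof}
The map $\M\cap\p\La\to\p\La/\La$ is bijective. So a basis of $\M\cap\p\La$, written as the rows of a matrix $L$, is an $\Oo$-basis of $\p\La$. Then $\V=R^nL\oplus\La$, which forces $\M=R^nL$. The rows of $\nabla L$ lie in $\M\cap\p^2\La$, which gives (\ref{int2}). The remaining claims follow by expanding the rows of $L'$ in those of $L$.
\end{proof}

Thus factorizing $L$ means joining $(\M_0,\La_0)$ to $(\M_L,\La_L)$ by a chain of pairs. At each stage we may use the rows of the current transformation as the basis $e_1,\dots,e_n$.

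\paragraph{L\'evy steps.} Suppose that $e_a$ is a left eigenvector of the leading matrix and that $u$ is a solution with $u_a\ne0$. The \emph{L\'evy step} is
\begin{equation}\label{levy}
\phi_a=\psi_{a,x}-\frac{u_{a,x}}{u_a}\,\psi_a,\qquad
\phi_l=\psi_l-\frac{u_l}{u_a}\,\psi_a\quad(l\ne a).
\end{equation}
To see that it is a Darboux transformation, put
\begin{equation}\label{levypair}
\M'=\{q\in\M_0:\ qu=0\},\qquad \La'=\La_0+Ke_a .
\end{equation}
The lattice $\La'$ is stable and $\M_0=\M'\oplus Ke_a$, so this is a pair. The rows of (\ref{levy}) are a basis of $\M'\cap\p\La'$.

The step preserves the characteristic polynomial of the leading matrix. Indeed, $\p\La_0/\La_0$ and $\p\La'/\La'$ are both built from the two $\theta$-modules $\p\La_0/\La'$ and $\La'/\La_0\cong\p\La'/\p\La_0$.

\begin{theorem}\label{T1}
Let $F_0$ be arbitrary. A Darboux transformation $L$ is a product of gauge transformations and L\'evy steps if and only if $L^{-1}$ has order at most zero. The number of L\'evy steps is then $d$. Near a generic point, every Darboux transformation has the form $C^{-1}C'$, where $C$ and $C'$ are such products.
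\end{theorem}
\begin{proof}
The order condition says that $\La_0\subset\La_L$. It is necessary by (\ref{levypair}). For sufficiency we use induction on $d$. If $d=0$, then $\La_L=\La_0$ and $L$ is a gauge transformation.

If $d>0$, then $(\La_L\cap\p\La_0)/\La_0$ is nonzero and $\theta$-invariant. It contains an eigenvector, which after a gauge transformation is the class of $e_a$. Since $e_a\in\La_L$, we have $e_a\notin\M_L$. By (G2) there is a solution $u$ with $Lu=0$ and $u_a\neq0$. The pair (\ref{levypair}) then satisfies $\M_L\subset\M'$ and $\La'\subset\La_L$. The eigenvalues still lie in $K$, and (G2) passes to $\M'/\M_L$ by restriction. This completes the induction.

Now let $L$ be arbitrary, and let $k\ge0$ bound the order of $L^{-1}$. The transformation of \cite{PS} is $\p-u_xu^{-1}$, where $u$ is an invertible matrix solution. Near a point where $D_1$ is holomorphic, such a solution exists by the Cauchy--Kovalevskaya theorem. Let $C$ be a product of $k$ of these transformations, starting from $D_1$. Both $C$ and $C'=CL$ have inverses of order at most zero, so the first part applies to them near a generic point.
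\end{proof}

In particular, the transformation of \cite{PS} is a product of $n$ L\'evy steps. We now ask when the denominator $C$ can be avoided.

\section{The Dirac equation with diagonalizable leading matrix}

\subsection{Introduction of characteristic components}
Let $F_0$ be diagonalizable. Let $n_i$ be the multiplicity of $\lambda_i$, and put $X_i=\p_y+\lambda_i\p$. An operator is in \emph{normal form} if
\[
F=\operatorname{diag}(\mu_1,\dots,\mu_n),\qquad U_{ab}=0\ \text{ whenever }\mu_a=\mu_b .
\]
We bring $D_0$ to this form by diagonalizing $F_0$ and then applying a block diagonal gauge transformation with $X_iG_i=G_iU_{ii}$, where $U_{ii}$ is the $i$-th diagonal block.

Next we seek $S=I+S_1\p^{-1}+S_2\p^{-2}+\cdots$ with
\begin{equation}\label{dress}
(\p_y+F\p)\,S=S\,D_0 .
\end{equation}
Comparison of coefficients gives $[F,S_1]=U$ and
\begin{equation}\label{rec}
[F,S_{k+1}]+(S_k)_y+F(S_k)_x+kS_kF_x=S_kU+Z_k\qquad(k\ge1).
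\end{equation}
Here $Z_1=0$, and $Z_k$ involves only $S_1,\dots,S_{k-1}$. The diagonal blocks of (\ref{rec}) are linear equations along the $X_i$ for the diagonal blocks of $S_k$, and they have holomorphic solutions. The other blocks determine the off-diagonal part of $S_{k+1}$. Hence $S$ exists.

The rows $g_l$ of $S$ satisfy $\nabla g_l=-\mu_l\p g_l$. They give a decomposition
\[
\V=\bigoplus_i\V_i,\qquad \V_i=\bigoplus_{\mu_l=\lambda_i}\E g_l .
\]
We let $X_i$ act on $\V$ as $\nabla+\lambda_i\p$, so that $X_i(\gamma q)=[X_i,\gamma]q+\gamma X_iq$ for $\gamma\in\E$. Let $K_i$ be the kernel of $X_i$ in $K$. Choose $\xi_i\in K_i$ with $\xi_{i,x}\ne0$, and put
\[
Y_i=\xi_{i,x}^{-1}\,\p,\qquad\text{so that}\quad [X_i,Y_i]=0 .
\]
Each $q\in\V_i$ has a unique expansion $\sum c_{kl}Y_i^kg_l$ with $c_{kl}\in K$, and $X_i$ acts on the coefficients alone. We call $q\in\V_i$ \emph{horizontal} if $X_iq=0$. On $\V_j$ with $j\neq i$, the operator $X_i$ raises the order by exactly one. Consequently:
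\begin{itemize}
\item[(H)] If $q\ne0$ and $X_iq\in Kq$, then $q\in\V_i$, and dividing $q$ by one of its nonzero coefficients makes it horizontal.
\end{itemize}
For $q\in\V_i$ it suffices to know that $X_iq\in Rq$, since $X_i$ does not raise the order there. The same normalization works in $\E$, with $X_i$ acting by the commutator.

We call a lattice \emph{admissible} if $\La=\bigoplus\La_i$ with $\La_i\subset\V_i$ and $X_i\La_i\subset\La_i$. Admissible lattices are stable. They are closed under sums, intersections and multiplication by $\p^{\pm1}$.

\begin{lemma}\label{split}
(a) Every stable lattice satisfies $\La=\bigoplus(\La\cap\V_i)$.

(b) The lattice $\La_L$ is admissible if and only if $F_1$ is diagonalizable.

(c) Every admissible lattice has a basis of horizontal elements.
\end{lemma}
\begin{proof}
(a) We have
\begin{equation}\label{theta}
\theta-\lambda_j=-\p^{-1}(X_j+\lambda_{j,x}),
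\end{equation}
so $\theta-\lambda_j$ lowers the order on $\V_j$. Choose $k$ with $\p^{-k}\La_0\subset\La\subset\p^k\La_0$. The quotient $\p^k\La_0/\p^{-k}\La_0$ is a direct sum of parts $B_j$ coming from the $\V_j$. Let $B$ be the image of $\La$ in it.

The additive map $\Theta=\prod_{j\ne i}(\theta-\lambda_j)^{2k}$ preserves $B$ and annihilates $B_j$ for $j\ne i$. On the graded pieces of $B_i$ it is multiplication by a nonzero function. It is therefore bijective on $B_i$ and on $B\cap B_i$. If $q\in B$ has components $q_j$, then $\Theta q_i=\Theta q\in B\cap B_i$, and so $q_i\in B$.

(b) By (\ref{theta}), $\theta-\lambda_i$ is nilpotent on $\bL_i=\La_i/\p^{-1}\La_i$. It vanishes there if and only if $X_i\La_i\subset\La_i$.

(c) In the basis $Y_i^kg_l$ of $B_i$, the operator $X_i$ acts on coordinates. Take the reduced echelon basis of the invariant subspace $B\cap B_i$. Applying $X_i$ to one of its vectors gives a vector of the subspace with all pivot entries zero, hence zero. So $\La_i$ has finitely many horizontal generators, and we can select a basis among them.
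\end{proof}

\subsection{The elementary transformations}
Let $(\M,\La)$ be a pair with $\La$ admissible, and let $g_1,\dots,g_n$ now be any horizontal basis of $\p\La$. Let $e_l\in\M$ be congruent to $g_l$ modulo $\La$. Then $g=Se$ with $S=I+S_1\p^{-1}+\cdots$, and (\ref{dress}) holds for the operator belonging to the basis $e$. That operator is therefore in normal form, with the same $F$ and with $U=[F,S_1]$. Since $\La+Ke_a=\La+Kg_a$, a L\'evy step at any index $a$ leads to another admissible lattice.

\paragraph{Laplace steps.} For an operator in normal form and indices $a\ne b$, a \emph{Laplace step} is
\begin{equation}\label{lap}
\phi_b=\psi_{a,x}+\omega\,\psi_b,\qquad \phi_l=\psi_l\quad(l\ne b),
\end{equation}
where $\omega\neq0$ satisfies
\begin{align}
\omega&=\frac{U_{ab}}{\mu_a-\mu_b}&&\text{if }\mu_a\ne\mu_b,\label{om1}\\
\omega_y+(\mu_a\omega)_x&=\sum_{l:\ \mu_l\ne\mu_a}\frac{U_{al}U_{lb}}{\mu_a-\mu_l}&&\text{if }\mu_a=\mu_b.\label{om2}
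\end{align}
For simple eigenvalues, the first kind is Tsarev's transformation \cite{T} up to a gauge factor. The second kind exists only at a multiple eigenvalue and contains an arbitrary function of one variable. By (\ref{rec}), the entry $(S_1)_{ab}$ satisfies (\ref{om1}) or (\ref{om2}).

Two admissible lattices are \emph{neighbours} if one has codimension one over $K$ in the other.

\begin{lemma}\label{laplace}
Let $(\M,\La)$ and $(\M,\La')$ be distinct pairs whose lattices are admissible and have a common neighbour. Up to gauge transformations, they are related by a Laplace step.
\end{lemma}
\begin{proof}
Both lattices are complements of $\M$, so neither contains the other. Hence both have codimension one in $\La^+=\La+\La'$. They define two invariant hyperplanes in $\p\La^+/\La^+$. By the echelon argument, these are coordinate hyperplanes for a suitable horizontal basis of $\p\La^+$. It follows that $\p\La$ has a horizontal basis $g$ such that $\p\La'$ is spanned by
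\[
\p g_a,\qquad \p^{-1}g_b,\qquad g_l\quad(l\ne a,b).
\]
Put $\omega=(S_1)_{ab}$. We have $\M\cap\La^+=Ke_a$. From $e=g-S_1\p^{-1}g+\cdots$ we get $e_a\equiv-\omega\,\p^{-1}g_b$ modulo $\La'$. So $\La'$ is a complement of $\M$ exactly when $\omega\ne0$. The same expansion shows that $\p e_a+\omega e_b$ and the $e_l$ with $l\ne b$ lie in $\p\La'$. They form a basis of $\M\cap\p\La'$, which gives (\ref{lap}).
\end{proof}

Conversely, at a generic point $S$ can be chosen so that $(S_1)_{ab}$ is any given solution of (\ref{om1}) or (\ref{om2}). The same calculation then shows that every step (\ref{lap}) is a Darboux transformation.

\paragraph{Shears.} We call $D$ \emph{exceptional} if, for some $i$ with $n_i=2$, there are a nonzero row $s$ and a nonzero column $t$ over $R$ such that
\begin{equation}\label{exc}
X_i\circ s=s\circ D,\qquad D\circ t=t\circ X_i,\qquad s\circ t=0 .
\end{equation}
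The first equation says that $s\psi$ is constant along the characteristics for every solution $\psi$. Thus $s$ is an integral in the sense of the Laplace theory of systems \cite{St}. The second says that $tf$ is a solution whenever $X_if=0$.

The \emph{shear} $I+ts$ commutes with $D$ and has the inverse $I-ts$. We may replace $s$ by $\gamma Y_i^ks$ with $0\neq\gamma\in K_i$, so an exceptional operator has shears of unbounded order.

Let $\M$ be the module of $D$ and put $\pi(q)=qt$. Then (\ref{exc}) says that $s\in\M$ is a horizontal element of $\V_i$, and that $\pi:\V\to\E$ is a nonzero $\E$-linear map with
\begin{equation}\label{exc2}
\pi(\M)\subset R,\qquad \pi(X_iq)=[X_i,\pi(q)],\qquad \pi(s)=0 .
\end{equation}
Comparing orders in the middle equation shows that $\pi(\V_j)=0$ for $j\ne i$. The shear acts as the automorphism $q\mapsto q+\pi(q)s$ of $\V$. It commutes with $\nabla$ and preserves $\M$ and each $\V_j$.

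\begin{lemma}\label{inv}
If $L$ is a Darboux transformation and $F_0,F_1$ are diagonalizable, then $D_0$ is exceptional if and only if $D_1$ is.
\end{lemma}
\begin{proof}
Let $(s,\pi)$ belong to $\M_0$. The module $Rs\cap\M_L$ is nonzero, cyclic and $X_i$-invariant. By (H) it has a horizontal generator $s'$, and $(s',\pi)$ belongs to $\M_L$.

Conversely, let $(s,\pi)$ belong to $\M_L$. The $R$-module $\pi(\M_0)$ is finitely generated and torsion free, and $\pi(\M_L)\subset R$ has finite codimension in it. As $R$ is Euclidean, $\pi(\M_0)=R\gamma$ for some $\gamma\in\E$. By (H) we may assume $[X_i,\gamma]=0$. Then $s$ and $q\mapsto\pi(q)\gamma^{-1}$ belong to $\M_0$.
\end{proof}

\section{Factorization of the Darboux transformations}
We can now state the main results. They apply in particular when $F_1=F_0$, as in \cite{PS}.

\begin{theorem}\label{T2}
Let $F_0$ and $F_1$ be diagonalizable. Up to gauge transformations between the factors, every Darboux transformation from $D_0$ to $D_1$ consists of $d$ L\'evy steps, followed by finitely many Laplace steps, followed by finitely many shears of $D_1$. All intermediate operators can be taken with the same leading matrix.
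\end{theorem}

\begin{theorem}\label{T3}
Let $F_0$ be diagonalizable.

(a) If $D_0$ is not exceptional, then every Darboux transformation to an operator with diagonalizable leading matrix is a product of gauge transformations and first-order steps (\ref{levy}) and (\ref{lap}).

(b) If $D_0$ is exceptional, then for each $k\geq2$ the shear $I+tY_i^ks$ is not a product of intertwiners of order less than $k$, whatever the leading matrices of the intermediate operators.
\end{theorem}

A diagonal $F$ with a double eigenvalue, together with $U=0$, satisfies (\ref{exc}) with constant $s$ and $t$. This gives the following consequence.

\begin{corollary}
Let $F$ be diagonalizable. All Darboux transformations between operators with leading matrix $F$ are products of transformations of order at most one if and only if no eigenvalue of $F$ has multiplicity exactly two.
\end{corollary}

\subsection{The graph of admissible lattices}
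Fix $\M=\M_L$. We join neighbouring admissible lattices by an edge.

\paragraph{Edges.} A \emph{special vector} in $\bL=\bigoplus\bL_i$ is a nonzero class of a horizontal element of some $\La_i$. By Lemma \ref{split}(c), these classes and zero form a $K_i$-space $W_i$ with $\bL_i=K\otimes_{K_i}W_i$. A \emph{special covector} in block $i$ is a nonzero linear form on $\bL$ that maps $W_i$ to $K_i$ and vanishes on the other blocks.

Special covectors vanishing on given special vectors span the annihilator of those vectors, and the dual statement also holds. By the echelon argument, every $X_i$-invariant subspace of $\bL_i$ is spanned by special vectors. So the neighbours of $\La$ are
\[
\La_\alpha=\text{the preimage of }\ker\alpha,\qquad \La^v=\La+KY_i\tilde v ,
\]
where $\alpha$ is a special covector and $\tilde v\in\La_i$ is a horizontal lift of a special vector $v$.

The graph is connected. Indeed, if $\La\subsetneq\La'$, then $(\La'\cap\p\La)/\La\neq0$, so some $\La^v$ lies in $\La'$. Any two lattices are therefore joined to their sum.

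\paragraph{Heights.} Every lattice has a Birkhoff form
\begin{equation}\label{birk}
\La=\bigoplus_l\Oo\,\p^{k_l-1}e_l,\qquad k_1\ge\dots\ge k_n ,
\end{equation}
where $e_1,\dots,e_n$ is an $R$-basis of $\M$. To see this, let $\nu(q)$ be the least $k$ with $q\in\p^k\La$. This is bounded below on $\M\setminus\{0\}$, so we can choose a basis that minimizes $\sum\nu(e_l)$. Suppose the classes $\bar e_l$ of $\p^{-\nu(e_l)}e_l$ satisfied a relation $\sum c_l\bar e_l=0$. Take $a$ with $\nu(e_a)$ maximal among the indices with $c_a\ne0$. Replacing $e_a$ by $\sum c_l\p^{\nu(e_a)-\nu(e_l)}e_l$ would lower the sum. So the $\bar e_l$ are independent, and (\ref{birk}) holds with $k_l=1-\nu(e_l)$.

Put
\[
h^0=\dim_K(\M\cap\La),\qquad h^1=\dim_K\V/(\M+\La).
\]
The \emph{height} of $\La$ is $h^0+h^1=\sum|k_l|$. It vanishes exactly when $(\M,\La)$ is a pair. Passing to a larger neighbour either raises $h^0$ by one or lowers $h^1$ by one, and leaves the other number unchanged. Shears preserve edges and heights.

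Let $P$ and $Q$ be the images in $\bL$ of $\M\cap\La$ and of $\p^{-1}(\M\cap\p\La)$. By (\ref{birk}),
\[
P=\operatorname{span}\{\bar e_l:k_l\ge1\},\qquad Q=\operatorname{span}\{\bar e_l:k_l\ge0\}.
\]
Since $\M$ is $\nabla$-invariant,
\begin{equation}\label{PQ}
P\subset Q,\qquad \theta P\subset Q .
\end{equation}
The neighbour $\La_\alpha$ has smaller height than $\La$ exactly when $\alpha(P)\ne0$. The neighbour $\La^v$ has smaller height exactly when $v\notin Q$. We call such $\alpha$ and $v$ \emph{descending}.

\subsection{Lowering a path}
\begin{lemma}\label{peak}
Let $\La$ have height $c\ge2$, and let $\La',\La''$ be neighbours of height $c-1$. There is a path from $\La'$ to $T\La''$ on which all heights are less than $c$, where $T$ is the identity or a shear of $\M$.
\end{lemma}
\begin{proof}
Call two lattices \emph{linked} if a path of heights less than $c$ joins them. We use the same word for the corresponding descending vectors and covectors.

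\emph{Step 1: three rules.} In each case below, we exhibit a common neighbour of height $c-2$.
\begin{itemize}
\item[(R1)] Descending $\alpha,\beta$ that are independent on $P$ are linked through $\La_\alpha\cap\La_\beta$, for which $h^0$ has dropped by two.
\item[(R2)] Descending $v,w$ that are independent modulo $Q$ are linked through $\La^v+\La^w$, for which $h^1$ has dropped by two.
\item[(R3)] Descending $\alpha,v$ with $\alpha(v)=0$ are linked through $\La^*=\La_\alpha+KY_i\tilde v$, where $i$ is the block of $v$.
\end{itemize}
In (R3), $\La^*$ is an admissible lattice because $\tilde v\in\La_\alpha$. Also $\M\cap\La^*\subset\M\cap\La^v\subset\La$, so $\M\cap\La^*=\M\cap\La_\alpha$. Its height is therefore $c-2$.

\emph{Step 2: we may assume $h^0,h^1>0$.} Let $\La'\neq\La''$. If $h^1=0$, only covectors descend. When (R1) does not apply, $\La'\cap\La''$ has $h^0=c-1$ and $h^1=1$. It is a neighbour of $\La'$ and $\La''$ of height $c$, and we replace $\La$ by it. If $h^0=0$, only vectors descend. When (R2) does not apply, we replace $\La$ by $\La'+\La''$, which has $h^0=1$ and $h^1=c-1$. From now on $0\ne P\subset Q\ne\bL$.

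\emph{Step 3: reduction to $\dim P=\operatorname{codim}Q=1$.} If $v$ descends, then $P\not\subset Kv$. So some special covector vanishes on $v$ but not on $P$, and (R3) links the two. If $\alpha$ descends, then $\ker\alpha\not\subset Q$, since otherwise $\ker\alpha=Q\supset P$. So $\alpha$ is linked to a descending vector. It is therefore enough to link all descending covectors to each other, or all descending vectors.

If $\dim P\ge2$, any two descending covectors are linked by (R1), either directly or through a third. If $\operatorname{codim}Q\ge2$, the same holds for vectors by (R2).

\emph{Step 4: reduction to one block of size two.} Let $P=Kp$ with $p=\sum p_i$, and let $Q=\ker\kappa$. Put
\[
\mathcal I=\{i:p_i\ne0\},\qquad \mathcal J=\{j:\kappa(\bL_j)\ne0\}.
\]
Descending covectors occur exactly in the blocks of $\mathcal I$, and descending vectors exactly in the blocks of $\mathcal J$. By (R3), a descending covector and a descending vector in different blocks are linked.

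If $j\in\mathcal J\setminus\mathcal I$, all descending covectors are linked through one vector in block $j$. The case $\mathcal I\not\subset\mathcal J$ is dual. So let $\mathcal I=\mathcal J$. If this set has at least three elements, any two descending covectors are linked through a vector in a third block.

Suppose $\mathcal I=\{i,j\}$. Since $\theta$ acts on these blocks by $\lambda_i\ne\lambda_j$, (\ref{PQ}) gives $\kappa(p_i)=0$. For a descending $v$ in block $i$ we then have $p_i\notin Kv$. So $v$ is linked to a descending covector in block $i$, as well as to all those in block $j$. Those in block $i$ are linked to each other through block $j$. Hence all are linked.

Suppose $\mathcal I=\{i\}$. Then $n_i\ge2$, because $\kappa(p)=0$. Let $n_i\ge3$, and let $v,v'$ descend. As $K_i$ is infinite, there is a $w\in W_i$ outside the three proper subspaces
\[
Q\cap\bL_i,\qquad Kp+Kv,\qquad Kp+Kv' .
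\]
The vectors $p,v,w$ are independent, so a special covector vanishes on $v$ and $w$ but not on $p$. By (R3), $v$ is linked to $w$, and so is $v'$.

\emph{Step 5: the case $\mathcal I=\mathcal J=\{i\}$, $n_i=2$.} In (\ref{birk}) we now have $k_1\ge1$ and $k_n\le-1$, and all other $k_l$ vanish. We shall construct $s$ and $\pi$. For every $k$,
\begin{equation}\label{Xi}
X_i\,\p^k\La\subset\p^k\La_i+\sum_{j\ne i}\p^{k+1}\La_j .
\end{equation}
Since $p\in\bL_i$, we have $e_1\in\p^{1-k_1}\La_i+\p^{-k_1}\La$. Hence $X_ie_1\in\M\cap\p^{1-k_1}\La=Ke_1$. By (H) we may rescale so that $s=e_1$ is a horizontal element of $\V_i$.

Let $\pi(q)$ be the coefficient of $e_n$ in $q$. Then $\pi(\La)=\Oo\p^{k_n-1}$. For $j\ne i$ we have $\bL_j\subset Q$, so $\pi(\La_j)\subset\Oo\p^{k_n-2}$. By (\ref{Xi}), the differential operator $\pi(X_ie_l)$ has order at most $k_n-k_l$. It therefore vanishes for $l<n$ and is a function $f$ for $l=n$. Thus
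\[
\pi(X_iq)=[X_i,\pi(q)]+\pi(q)f .
\]
Take a horizontal $w\in\La_i$ whose class $\bar w$ is not in $Q$, and write $\pi(w)=f_0Y_i^{k_n-1}+\cdots$ with $f_0\ne0$. The last formula gives $X_if_0+f_0f=0$. After replacing $e_n$ by $f_0e_n$, we have $f=0$ and $f_0=1$. So $(s,\pi)$ satisfies (\ref{exc2}).

The elements $Y_i^{k_1-1}s$ and $w$ form a horizontal basis of $\La_i$, and we may take $p$ to be the class of the first. For $\gamma\in K_i$ consider
\[
T_\gamma q=q+\pi(q)\,\gamma Y_i^{k_1-k_n}s ,
\]
which is a shear if $\gamma\neq0$. It preserves $\La$, fixes $p$ and the other blocks, and sends $\bar w$ to $\bar w+\gamma p$. The kernels of the descending covectors meet $\bL_i$ in the lines $K(\bar w+\gamma p)$, $\gamma\in K_i$. So the $T_\gamma$ permute the descending neighbours $\La_\alpha$ transitively.

By Step 3, $\La'$ is linked to some $\La_\alpha$ and $\La''$ to some $\La_\beta$. Choose $\gamma$ with $T_\gamma\La_\beta=\La_\alpha$. Then $\La'$ is linked to $T_\gamma\La''$.
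\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $d>0$, then (G2) provides a nonzero solution $u$ with $Lu=0$. In normal form we may perform a L\'evy step at any index with $u_a\ne0$. The new lattice is admissible, and the new module contains $\M_L$ with codimension $d-1$. After $d$ steps we reach a pair $(\M_L,\La)$ with $\La$ admissible.

By Lemma \ref{split}(b), $\La_L$ is admissible too, so a path $\Gamma_0,\dots,\Gamma_N$ joins $\La$ to $\La_L$. Suppose its greatest height is $c\geq2$, attained at $\Gamma_k$. Both adjacent vertices have height $c-1$. Lemma \ref{peak} gives a path of heights less than $c$ from $\Gamma_{k-1}$ to $T\Gamma_{k+1}$, and we continue it by $T\Gamma_{k+2},\dots,T\Gamma_N$. The new path has fewer vertices of height $c$ and none higher.

Repeating this, we obtain a path with heights alternately $0$ and $1$. It ends at the image of $\La_L$ under a product of shears of $\M_L$. That image is $\La_{\Sigma L}$, where $\Sigma$ is a product of shears of $D_1$. By Lemmas \ref{dict} and \ref{laplace}, $\Sigma L$ is a product of the $d$ L\'evy steps, Laplace steps and gauge transformations. Finally, $\Sigma^{-1}$ is again a product of shears.
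\end{proof}

\subsection{Irreducibility of the shears}
\begin{proof}[Proof of Theorem \ref{T3}]
Part (a) follows from Theorem \ref{T2} and Lemma \ref{inv}.

For (b), choose $w\in\V_i$ with $\pi(w)=1$. Since $n_i=2$, the kernel of $\pi$ in $\V_i$ is $\E s$. Consider any pair $(\M_0,\La)$, admissible or not. From $\V=\M_0+\La$ we get $\E=R+\pi(\La)$, so $\p^{-1}\in\pi(\La)$. By Lemma \ref{split}(a), $\pi(\La)=\pi(\La\cap\V_i)$. Hence there is a $\gamma(\La)\in\E$ with
\[
w+\gamma(\La)\,s\in\p\La .
\]
Also $s\notin\La$, so $\E s\cap\La\subset\p^{-1}\Oo s$.

Let $(\M_0,\La')$ be another pair, with $\La'\subset\p^j\La$ and $j\ge0$. Then $(\gamma(\La')-\gamma(\La))s\in\p^{j+1}\La$, and so
\begin{equation}\label{ord}
\operatorname{ord}\big(\gamma(\La')-\gamma(\La)\big)\le j .
\end{equation}
In particular, $\gamma(\La)$ is unique modulo $\Oo$.

Now suppose that $L=I+tY_i^ks$ is a product of intertwiners of order less than $k$. The module of each partial product lies between $\M_L=\M_0$ and $\M_0$. So the partial products give a chain of pairs $(\M_0,\La)$. By Lemma \ref{dict} and (\ref{ord}), $\gamma(\La_L)-\gamma(\La_0)$ has order less than $k$. But the shear maps $\La_0$ to $\La_L$ and sends $w+\gamma s$ to $w+(\gamma+Y_i^k)s$. So this difference has order exactly $k$, a contradiction.
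\end{proof}

\section{Examples}
The examples of \cite{PS} start from the free Dirac equation with mass $m>0$, energy $E$ and longitudinal momentum $p_z$. In Cartesian coordinates it reads
\[
(\ii\alpha_1\p_x+\ii\alpha_2\p_y-p_z\alpha_3-m\beta+E)\,\psi=0 .
\]
The order of a transformation is the least total order of an operator congruent to it modulo $D$. Our conclusions about orders therefore hold equally in cylindrical coordinates.

Put $\chi=(\psi_1,\psi_3)^T$, $\eta=(\psi_2,\psi_4)^T$, $X_1=\p_y-\ii\p_x$ and $X_2=\p_y+\ii\p_x$. The equation takes the normal form
\begin{equation}\label{free}
X_1\chi-A\eta=0,\qquad X_2\eta+B\chi=0,
\end{equation}
where
\[
A=\begin{pmatrix}p_z&E+m\\E-m&p_z\end{pmatrix},\qquad
B=\begin{pmatrix}-p_z&E+m\\E-m&-p_z\end{pmatrix}.
\]
Both eigenvalues $\mp\ii$ are double, and
\[
AB=BA=\delta I,\qquad \delta=E^2-m^2-p_z^2 .
\]

\subsection{First example}
Let $\delta\ne0$. We show that (\ref{free}) is not exceptional. On the space $\C[\p]^4$ of rows with constant coefficients, $X_1$ and $X_2$ commute and $X_1X_2=-\delta$.

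Suppose $X_1s=0$ with $s\ne0$. Write $s=\sum f_jq_j$, with both the $f_j\in K$ and the $q_j\in\C[\p]^4$ independent over $\C$. Then $\sum f_jX_1q_j=-\sum(X_1f_j)q_j$, so the complex span of the $q_j$ is $X_1$-invariant. It contains an eigenvector of $X_1$. As $\delta\neq0$, this is also an eigenvector of $X_2$, and hence of $\p=(X_2-X_1)/(2\ii)$. But $\p$ has no eigenvector in $\C[\p]^4$. The same argument applies to $X_2$.

By Theorem \ref{T3}, every Darboux transformation from (\ref{free}) to a Dirac equation with any matrix potential is a product of first-order steps. By Lemma \ref{inv}, the same holds when we start from any of the transformed equations.

To illustrate the steps (\ref{om2}), take $p_z=0$, $a=1$ and $b=3$. The right hand side of (\ref{om2}) vanishes, so $\omega$ is any nonzero holomorphic function of $x+\ii y$. After rescaling $\omega$ and applying a gauge transformation, the step becomes
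\[
\phi=\big(\psi_1,\ \ \omega\psi_2-(E+m)\psi_1,\ \ X_2\psi_1+\omega\psi_3,\ \ \psi_4\big)^T .
\]
Three of the four equations (\ref{free}) keep their form. The fourth turns into
\[
X_2\phi_2+(E+m)\phi_3=\frac{2\ii\,\omega'}{\omega}\big(\phi_2+(E+m)\phi_1\big).
\]

\subsection{Second example}
Let $\delta=0$. Since $m>0$, we can choose a nonzero row $\sigma$ of $B$ and a nonzero column $\tau$ of $A$. From $BA=0$ we get $\sigma A=0$, $B\tau=0$ and $\sigma\tau=0$. So (\ref{exc}) holds for $X_1$, with $s=(\sigma,0)$ and $t=(\tau,0)^T$. We may take $Y_1=\p$. By Theorem \ref{T3}(b), the transformation
\[
\chi\mapsto\chi+\tau\,\p_x^k(\sigma\chi),\qquad \eta\mapsto\eta
\]
has order $k$ and is not a product of transformations of lower order. For $E=m$ and $p_z=0$, it is simply
\begin{equation}\label{simple}
\psi_1\mapsto\psi_1+\p_x^k\psi_3 ,
\end{equation}
with the other components unchanged.

\subsection{Third example}
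We finally show that a Jordan block can obstruct factorization even when no integral $s$ exists. Consider
\begin{equation}\label{jordan}
\begin{aligned}
\psi_{1,y}&=\psi_{1,x}-\psi_2,\\
\psi_{2,y}&=\psi_3-2\psi_2-2\psi_1,\\
\psi_{3,y}&=\psi_{2,x}+3\psi_3-4\psi_2-\psi_1 .
\end{aligned}
\end{equation}
Its leading matrix has the simple eigenvalue $-1$ and a Jordan block of size two at $0$. We claim that
\begin{equation}\label{jL}
\phi=(\psi_1,\ \psi_{1,y},\ \psi_{1,yy}-\psi_{1,x})^T
\end{equation}
is an irreducible Darboux transformation of order two.

We use a model built from a cuspidal cubic. Let $\V=K((z^{-1}))\oplus K((z))$, with
\[
\p=\p_x+(z^2-z+z^{-1}),\qquad \nabla=\p_y+(z+z^{-1}).
\]
Embed $\M=\{q\in K[z,z^{-1}]:q_z(1)=0\}$ diagonally. It is invariant, because both Laurent polynomials above have zero derivative at $z=1$. Put
\[
\La(j,j')=z^jK[[z^{-1}]]\oplus z^{j'}K[[z]],\qquad\text{so that}\quad \p\La(j,j')=\La(j+2,j'-1).
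\]
These lattices are stable, and there are no other stable lattices. Indeed, $\theta$ lowers the degree in $z$ by exactly one on the first summand, and $\theta+1$ lowers the pole order on the second. So a stable lattice splits, as in Lemma \ref{split}(a). Applying $\theta$ to its first part and $\p^{-1}$ to its second shows that it is some $\La(j,j')$.

If $j>j'$, then $\La(j,j')$ meets $K[z,z^{-1}]$ in dimension at least two, and so it meets $\M$. If $j<j'$, it does not meet $K[z,z^{-1}]$, and so $\M+\La(j,j')\neq\V$. For $j=j'$ the intersection is $Kz^j$ and the sum with $K[z,z^{-1}]$ is $\V$. Hence the stable complements of $\M$ are exactly the lattices $\La(j,j)$ with $j\ne0$.

For $j=1$, the basis $1,\ z^2-2z,\ z^3-3z$ of $\M\cap\p\La(1,1)$ satisfies (\ref{jordan}). The rows of (\ref{jL}) are $1,\ z+z^{-1},\ z+2-z^{-1}+z^{-2}$, and they form a basis of $\M\cap\p\La(-1,-1)$. By Lemma \ref{dict}, a transformation of order $k$ lowers $j$ by at most $k$, and (\ref{jL}) has order two. A chain of first-order factors from $j=1$ to $j=-1$ would have to pass through $j=0$, which is impossible. Finally, $\nabla$ raises the degree in $z$, so the double eigenvalue has no integral $s$.

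\subsection{Physical interpretation}
The condition $E^2=m^2+p_z^2$ marks the band edge, where the transverse momentum vanishes. There one component of the spinor is a holomorphic function of $x+\ii y$, and another can be changed by an arbitrary such function. The transformation (\ref{simple}) feeds the first component into the second. Away from the band edge this decoupling does not occur, and first-order steps reach every potential that can be reached by any Darboux transformation.

\section{Conclusion}
For an arbitrary leading matrix, every Darboux transformation of the generalized Dirac equation is locally a quotient of two chains of L\'evy steps. Between equations with diagonalizable leading matrices, all transformations are generated by gauge transformations, L\'evy steps, two kinds of Laplace steps and shears. First-order steps suffice exactly when the equation is not exceptional. The results are local, hold at fixed energy, and do not require the potentials to be Hermitian. For a leading matrix with Jordan blocks, we have shown that factorization can fail for a different reason, and we have no criterion in that case.

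\end{document}
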